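\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\I}{\mathrm{i}}
\newcommand{\indik}{\mathbf{1}}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\repc}{\mathsf{Y}}
\DeclareMathOperator{\capa}{cap}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[A star graph of strings with arbitrary spectrum]{An inverse spectral problem for a star graph of strings with arbitrary spectrum}
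\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We determine all closed sets which occur as the spectrum of a star graph of strings and the spectra of its edges. The weights are not subject to any growth or sign restriction, and the spectra need not be discrete.
 Together with a coupling function, the spectra determine the weights precisely when they have Lebesgue measure zero and every gap ends at zero or at an isolated point of one of them. In all cases with finitely many solutions, we find their number.
 This removes the trace class and positivity hypotheses from a theorem of Eckhardt.
\end{abstract}

\maketitle

\section{Introduction}

Consider finitely many strings which are tied together at one end and fixed at the other, so that they form a star graph $\G$. If $\omega$ is their mass distribution, then the squared frequencies of this system make up the spectrum of
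\begin{align}\label{eqnKrein}
 -f'' = z\,\omega f
\end{align}
on $\G$. Holding the central vertex fixed as well produces one more spectrum for each edge. Which sets arise in this way, and when do they determine $\omega$?

For two edges, this is the inverse three-spectra problem, which originates in the work of Pivovarchik \cite{pi99} and of Gesztesy and Simon \cite{gesi99} on Schr\"odinger operators. For star graphs carrying finitely many point masses, it was solved by Boyko and Pivovarchik \cite{bopi08} and by Pivovarchik, Rozhenko and Tretter \cite{pirotr13}. The most general result that we know of is due to Eckhardt \cite[Theorem~4.1]{ec16}. It concerns non-negative measures $\omega$ for which the resolvent is of trace class. Within this class, the possible spectra are the interlacing discrete sets with summable reciprocals, and $\omega$ is determined once a {\em coupling matrix} is prescribed at each common eigenvalue.

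Here we solve the problem for all non-negative Borel measures on $\G$. At the same time we treat the generalized indefinite strings
\begin{align}\label{eqnGIS}
 -f'' = z\,\omega f + z^2\upsilon f
\end{align}
of Eckhardt and Kostenko \cite{ecko16}, where $\omega$ is a real distribution, locally in $H^{-1}$, and $\upsilon$ is a non-negative Borel measure. The spectra may then be arbitrary closed subsets of the line, and they are still given merely as sets.

As long as they are discrete, one only has to combine the method of \cite{ec16} with the main theorem of \cite{ecko16}. With essential spectrum, both halves of Eckhardt's theorem fail. Interlacing is no longer sufficient for existence, because eigenvalues of one edge which accumulate at a set can prevent another edge from having spectrum there. We show that the only obstruction is the vanishing of a capacity, which is defined from the given sets by an extremal problem for rational functions. The resulting condition on the spectra reduces to an explicit integral test unless two edge spectra share a Cantor set of measure zero. Uniqueness can fail too. Call a gap of the union of the spectra and the origin {\em free} if none of its endpoints is zero or an isolated point of one of the spectra. Our main result, Theorem~\ref{thmIP}, says that a solvable problem has exactly $2^\kappa$ solutions if the spectra have Lebesgue measure zero and there are $\kappa<\infty$ free gaps, and infinitely many solutions otherwise.

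Our tools are the inverse theorem for a single string from \cite{ecko16}, which extends that of M.~G.~Krein \cite{kakr74}, and the exponential representation of Aronszajn and Donoghue \cite{ardo57}. Splitting the Weyl function of the star among the edges is the strategy of \cite{bopi08,ec16}. The Radon--Nikodym derivatives which replace the coupling matrices appear in the direct spectral theory of Simonov and Woracek \cite{siwo14}. Two non-discrete spectra of a rank one perturbation, or equivalently the zeros and singularities of one Herglotz--Nevanlinna function, were studied by Donoghue \cite{do65}, Poltoratski \cite[Section~5]{po99} and Bercovici and Timotin \cite{beti12}. Our integral test is modelled on a criterion of Poltoratski and Remling \cite[Theorem~1.2]{pore08} for reflectionless measures. The additional difficulty on a star is that a single measure has to charge countably many prescribed sets, which may be nowhere dense in its support.

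Section~\ref{s2} contains the direct problem. The coupling function and the capacity are introduced in Section~\ref{s3}, and the inverse problem is solved in Section~\ref{s4}. In Section~\ref{s5} we show that the remaining hypothesis, that the graph is a star, cannot be dropped: on every other finite graph uniqueness fails even for finite disjoint spectra, although the number of solutions then stays finite.

Throughout, $A'$ is the set of accumulation points in $\R$ of a set $A\subseteq\R$ and $|A|$ is its Lebesgue measure. With $\Rh=\R\cup\{\infty\}$, we write Herglotz--Nevanlinna functions (real constants included) as
\begin{align}\label{eqnHN}
 M(z)=\beta+\int_{\Rh}k(t,z)\,d\tau(t), \qquad k(t,z)=\frac{1+tz}{t-z}, \quad k(\infty,z)=z,
\end{align}
where $\beta\in\R$ and $\tau$ is a finite non-negative measure, called the measure of $M$. Note that $M(\I)=\beta+\I\tau(\Rh)$. If $\tau\neq0$, then $M$ is strictly increasing on every real interval outside the support of $\tau$.

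\section{A star graph of strings}\label{s2}

Let $\G$ be a star graph with central vertex $c$ and finite edge set $\edges$. The edge $e$ is identified with $I_e=(0,l_e)$, where $l_e<\infty$ and zero corresponds to $c$. The outer vertices do not belong to $\G$, and Borel measures are only required to be finite on compact subsets of $\G$. We put $1/L=\sum_e 1/l_e$.

The space $H_0^1(\G)$ consists of the continuous functions whose restrictions $f_e$ lie in $H^1(I_e)$ and vanish at $l_e$. Its inner product is $\spr{f}{h}=\sum_e\int f_e'(h_e')^\ast dx$. The functions vanishing near the outer vertices form the dense subspace $H^1_\cc(\G)$. The function $\repc$ with $\repc_e(x)=L(1-x/l_e)$ satisfies $\spr{f}{\repc}=f(c)$.

By a {\em weight} on $\G$ we mean a pair $(\omega,\upsilon)$, where $\upsilon$ is a non-negative Borel measure on $\G$ and $\omega$ is a functional on $H^1_\cc(\G)$ of the form
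\begin{align*}
 \omega(h)=\sum_{e\in\edges}\omega_e(h_e), \qquad \omega_e(h_e)=-\int_0^{l_e}w_e(x)h_e'(x)\,dx,
\end{align*}
with real functions $w_e\in L^2_{\mathrm{loc}}[0,l_e)$. The functional determines the $w_e$ up to additive constants with sum zero. A non-negative Borel measure on $\G$ is of this form, with $w_e(x)$ equal to $\omega(\{c\})/\#\edges$ plus the mass of $(0,x)\subseteq I_e$. If $\omega$ is such a measure and $\upsilon=0$, then we speak of a {\em Krein weight}. The restriction of $\upsilon$ to the open edge $I_e$ is denoted by $\upsilon_e$.

A weight defines a linear relation $S$ in $\cH=H_0^1(\G)\times L^2(\G;\upsilon)$. A pair $(f,g)$ belongs to $S$ if $f_2=g_1$ almost everywhere with respect to $\upsilon$ and
\begin{align}\label{eqnWeak}
 \spr{f_1}{h}=\omega(g_1h^\ast)+\int_\G g_2h^\ast d\upsilon, \quad h\in H^1_\cc(\G).
\end{align}
The relation $S_e$ in $\cH_e=H_0^1(I_e)\times L^2(I_e;\upsilon_e)$ is defined in the same way, with test functions in $H^1_\cc(\G)\cap H_0^1(I_e)$. For the measures considered in \cite{ec16}, these are the relations used there.

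We need the following facts about a single edge from \cite[Sections~3--7]{ecko16}. A function $f\in H^1_{\mathrm{loc}}[0,l_e)$ solves~\eqref{eqnGIS} on $e$ if there is a number $f'(0-)$ such that
\begin{align*}
 f'(0-)h(0)+\int_0^{l_e}f'h'dx=z\,\omega_e(fh)+z^2\int_{I_e}fh\,d\upsilon_e
\end{align*}
for all $h\in H^1(I_e)$ vanishing near $l_e$. A solution is determined by $f(0)$ and $f'(0-)$. For linearly independent solutions $f$ and $g$, the function $fg'-f'g$ is almost everywhere equal to a non-zero constant.

\begin{theorem}[Eckhardt and Kostenko]\label{thmEK}
 The relation $S_e$ is self-adjoint. For every $z\notin\sigma(S_e)\cup\{0\}$ there is a unique solution $\psi_e(z,\cdot\,)$ in $H^1(I_e)\cap L^2(I_e;\upsilon_e)$ with $\psi_e(z,0)=1$ and $\psi_e(z,l_e)=0$. One has
 \begin{align}\label{eqnme}
  m_e(z):=\frac{\psi_e'(z,0-)}{z}=\beta_e-\frac{1}{l_ez}+\int_\R k(t,z)\,d\tau_e(t),
 \end{align}
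 where $\beta_e\in\R$ and $\tau_e$ is a finite non-negative measure on $\R$ with $\tau_e(\{0\})=0$. The support of $\tau_e$ is $\sigma(S_e)$. Every such pair $(\beta_e,\tau_e)$ arises from exactly one pair $(w_e,\upsilon_e)$. Finally, $m_e$ is a Stieltjes function if and only if $\upsilon_e=0$ and $\omega_e$ is a non-negative measure on $[0,l_e)$.
\end{theorem}

The last two assertions are \cite[Theorem~6.1 and Proposition~7.3]{ecko16}. A linear term is absent from~\eqref{eqnme} because it corresponds to a point mass of $\upsilon_e$ at zero. Formula~\eqref{eqnme} extends to real $z$ since the resolvent identity in the proof of \cite[Lemma~5.1]{ecko16} holds on the whole resolvent set. Recall also that the Stieltjes functions are the Herglotz--Nevanlinna functions which are analytic and non-negative on $(-\infty,0)$. Equivalently, they are the functions
\begin{align}\label{eqnStieltjes}
 a+\int_{[0,\infty)}\frac{1+t^2}{t-z}\,d\tau(t), \qquad a\geq0,\quad \int_{[0,\infty)}(1+t)\,d\tau(t)<\infty.
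\end{align}

Adding a constant to $w_e$ adds the same constant to $m_e$. Hence the function
\begin{align}\label{eqnM}
 M(z)=\upsilon(\{c\})z+\sum_{e\in\edges}m_e(z)
\end{align}
and the measures $\tau_e$ depend only on the weight. The measure of $M$ is
\begin{align*}
 \tau=\upsilon(\{c\})\delta_\infty+L^{-1}\delta_0+\sum_{e\in\edges}\tau_e.
\end{align*}

\begin{proposition}\label{propBij}
 Let $M$ be a Herglotz--Nevanlinna function whose measure satisfies $\tau(\{0\})=1/L$, and let $\tau_e$ be non-negative measures whose sum is the restriction of $\tau$ to $\R\setminus\{0\}$. Then exactly one weight gives rise to these quantities. It is a Krein weight if and only if $M$ is a Stieltjes function.
\end{proposition}

\begin{proof}
 We must take $\upsilon(\{c\})=\tau(\{\infty\})$ and numbers $\beta_e$ with sum $\beta$. Theorem~\ref{thmEK} then provides $w_e$ and $\upsilon_e$, and the choice of the $\beta_e$ does not affect $\omega$. For a Krein weight, $M$ is a sum of Stieltjes functions. Conversely, if $M$ has the form~\eqref{eqnStieltjes}, then $\upsilon(\{c\})=0$. Moreover, the $\beta_e$ can be chosen so that every $m_e$ has this form with the constant $a/\#\edges$, and the last part of Theorem~\ref{thmEK} applies.
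\end{proof}

\begin{proposition}\label{propSpec}
 The relation $S$ is self-adjoint. With $B=\bigcup_e\sigma(S_e)$, one has $\sigma(S)'=B'$. A point of $B\setminus B'$ belongs to $\sigma(S)$ if and only if it lies in at least two of the sets $\sigma(S_e)$. A point $\lambda\in\R\setminus B$ belongs to $\sigma(S)$ if and only if $\lambda\neq0$ and $M(\lambda)=0$.
\end{proposition}

\begin{proof}
 Since $g=0$ forces $f=0$ in the definition of $S$, the inverse $R=S^{-1}$ is an operator. Likewise, $R_0=\bigoplus_eS_e^{-1}$ is a self-adjoint operator in $\cH_0=\bigoplus_e\cH_e$, a subspace of codimension at most two in $\cH$. Let $\cH_\cc$ consist of all $g\in\cH$ which vanish near the outer vertices. For such $g$, the right-hand side of~\eqref{eqnWeak} is a bounded functional of $h\in H_0^1(\G)$. Thus $\cH_\cc\subseteq\operatorname{dom}R$ and
 \begin{align*}
  \spr{Rg}{h}_\cH=\omega(g_1h_1^\ast)+\int_\G (g_2h_1^\ast+g_1h_2^\ast)\,d\upsilon, \quad g\in\cH_\cc,~h\in\cH.
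 \end{align*}
 The definition of $S$ therefore says that $R$ is the adjoint of its restriction to $\cH_\cc$. In particular, $R^\ast\subseteq R$.

 If $g\in\cH_0\cap\operatorname{dom}R$, then the projection of $Rg$ to $\cH_0$ satisfies the equations defining $R_0g$, so that $g\in\operatorname{dom}R_0$. Conversely, let $g\in\operatorname{dom}R_0$. Then $f=R_0g+\alpha\,(\repc,0)$ satisfies~\eqref{eqnWeak} for all $\alpha$ when $h(c)=0$. It does so for exactly one $\alpha=\alpha(g)$ when $h$ is a fixed test function with $h(c)=1$. Hence
 \begin{align*}
  Rg=R_0g+\alpha(g)\,(\repc,0), \quad g\in\operatorname{dom}R_0=\cH_0\cap\operatorname{dom}R.
 \end{align*}
 As $\cH=\cH_0+\cH_\cc$, we have $\operatorname{dom}R=\operatorname{dom}R_0+\cH_\cc$. The identity $\spr{Rg}{h}_\cH=\spr{g}{Rh}_\cH$ holds if one of $g$, $h\in\operatorname{dom}R$ is in $\cH_\cc$. It also holds if both are in $\operatorname{dom}R_0$, because $(\repc,0)\perp\cH_0$. So $R$ is symmetric, and hence $R$ and $S$ are self-adjoint.

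 The operators $R$ and $R_0\oplus0$ agree on the kernel of the linear functional $\alpha$, which has finite codimension in both domains. Thus the resolvents of their inverses differ by an operator of finite rank. By Weyl's theorem, $S$ and $\bigoplus_eS_e$ have the same essential spectrum.

 Zero is not an eigenvalue of $S$ or $S_e$. The eigenvectors of $S$ for $\lambda\neq0$ are the pairs $(f,\lambda f)$, where $f\in H_0^1(\G)\cap L^2(\G;\upsilon)$ solves~\eqref{eqnGIS} with $z=\lambda$ on each edge and
 \begin{align}\label{eqnKirch}
  \lambda^2\upsilon(\{c\})f(c)+\sum_{e\in\edges}f_e'(0-)=0.
 \end{align}
 In particular, all eigenvalues have finite multiplicity, and we get $\sigma(S)'=B'$. If $\lambda\notin B\cup\{0\}$, then $f_e=f(c)\psi_e(\lambda,\cdot\,)$ and~\eqref{eqnKirch} becomes $\lambda M(\lambda)f(c)=0$.

 Finally, let $\lambda\in B\setminus B'$ lie in exactly $j$ of the edge spectra. It is then an eigenvalue on these $j$ edges. Any two solutions $u$, $v\in H^1(I_e)$ which vanish at $l_e$ are linearly dependent, because the Cauchy--Schwarz inequality gives $\int_x^{l_e}|uv'-u'v|\,dt=o(l_e-x)$. So $f_e$ is a multiple of the eigenfunction of $S_e$ on these edges. It follows that $f(c)=0$ and that $f$ vanishes on the other edges. Since~\eqref{eqnKirch} is one non-trivial linear condition, the eigenspace has dimension $j-1$.
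\end{proof}

\section{The coupling function and the capacity}\label{s3}

Let $\sigma$ and $\sigma_e$, $e\in\edges$, be closed subsets of $\R$ and put
\begin{align*}
 B=\bigcup_{e\in\edges}\sigma_e, \quad \Sigma=\sigma\cup B\cup\{0\}, \quad P=\{0\}\cup\bigcup_{e\in\edges}(\sigma_e\setminus\sigma_e'), \quad Z=\sigma\setminus B.
\end{align*}
A {\em coupling function} is a family $p=(p_e)_{e\in\edges}$ of Borel functions $p_e\colon\R\to[0,1]$ such that $p_e$ vanishes outside $\sigma_e\setminus\{0\}$ and $\sum_ep_e=1$ on $B\setminus\{0\}$. A weight with edge spectra $\sigma_e$ is said to have the coupling function $p$ if
\begin{align}\label{eqnCoup}
 d\tau_e=p_e\,d\tau, \quad e\in\edges.
\end{align}
Every weight has one by the Radon--Nikodym theorem. Clearly, $p$ carries information only where edge spectra overlap. If the spectra are discrete and $\lambda\in\sigma_e\cap\sigma_d$, then
\begin{align}\label{eqnGamma}
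 \Gamma_{\lambda,ed}=p_e(\lambda)/p_d(\lambda)
\end{align}
is the ratio of the residues of $m_e$ and $m_d$ at $\lambda$. These ratios are the entries of the coupling matrices of \cite[Section~3]{ec16}.

The components of $\R\setminus\Sigma$ will be called {\em gaps}. A gap is {\em positive} if its left endpoint is in $Z$ or its right endpoint is in $P$. It is {\em negative} if its left endpoint is in $P$ or its right endpoint is in $Z$. All other gaps are {\em free}. We write $U_+$ and $U_-$ for the unions of the positive and of the negative gaps. We say that the given sets {\em interlace} if
\begin{enumerate}
 \item[(I1)] $\sigma'=B'$, and a point of $B\setminus B'$ belongs to $\sigma$ exactly when it belongs to at least two of the sets $\sigma_e$;
 \item[(I2)] no gap is both positive and negative.
\end{enumerate}
We assume this for the rest of the section. By (I1), the points of $Z$ are isolated in $\Sigma$, the set $P\cup Z$ contains all isolated points of $\sigma$, and $\Sigma\setminus\sigma$ is countable. By (I2), zero is then not in $Z$.

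For a compact set $K\subseteq\Sigma$, consider all rational functions
\begin{align*}
 r(t)=a_0+\sum_{j=1}^n\frac{a_j}{x_j-t}, \qquad a_0\geq0,\quad x_j\in U_+\cup U_-,\quad \pm a_j>0\text{ if }x_j\in U_\pm,
\end{align*}
which satisfy $r\geq0$ on $\Sigma$ and $r\geq1$ on $K$. We define the {\em capacity} of $K$ as
\begin{align}\label{eqnCap}
 \capa(K)=\inf_r|r(\I)|.
\end{align}
The capacity of a Borel subset of $\Sigma$ is the supremum of the capacities of its compact subsets. It depends on nothing but the sets $\sigma$ and $\sigma_e$.

To relate it to the inverse problem, put $d\theta(t)=dt/(1+t^2)$. By \cite{ardo57}, every non-zero Herglotz--Nevanlinna function is a positive multiple of
\begin{align*}
 M_\xi(z)=\exp\int_\R k(t,z)\xi(t)\,d\theta(t)
\end{align*}
for a unique measurable function $\xi\colon\R\to[0,1]$, and every such $\xi$ occurs. Functions which agree almost everywhere are identified here. We call $\xi$ the {\em phase}, since $\pi\xi(t)=\arg M_\xi(t+\I0)$. The measure of $M_\xi$ is denoted by $\tau_\xi$. One has $|M_\xi(\I)|=1$ and $\tau_\xi(\Rh)=\sin\int\xi\,d\theta$. The next lemma collects standard facts.

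\begin{lemma}\label{lemPhase}
 Let $\xi$, $\eta$ and $\xi_n$ be phases.
 \begin{enumerate}
  \item If $\eta=\xi$ on an open set $V\subseteq\R$, then $d\tau_\eta=q\,d\tau_\xi$ on $V$, where
  \begin{align*}
   q(x)=\exp\int_{\R\setminus V} k(t,x)(\eta(t)-\xi(t))\,d\theta(t)>0.
  \end{align*}
  \item If $\xi_n\to\xi$ in $L^1(\theta)$, then $\tau_\xi(K)\geq\limsup_n\tau_{\xi_n}(K)$ for compact $K\subseteq\R$.
  \item A point $x\in\R$ is an atom of $\tau_\xi$ if and only if
  \begin{align*}
   \int_{x-1}^x\frac{\xi(t)}{x-t}\,dt+\int_x^{x+1}\frac{1-\xi(t)}{t-x}\,dt<\infty.
  \end{align*}
 \end{enumerate}
\end{lemma}

\begin{proof}
 In (i), the quotient $q=M_\eta/M_\xi$ is analytic across $V$, so the claim follows from the Stieltjes inversion formula. In (ii), the functions $M_{\xi_n}$ converge to $M_\xi$ in the upper half-plane, and hence their measures converge weakly on $\Rh$. A proof of (iii) can be found in \cite[Section~2]{pore08}.
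\end{proof}

A phase is called {\em admissible} if it is zero on $U_+$, one on $U_-$, and identically zero or identically one on each free gap. For such a phase, comparison with the functions $\pm1$ shows that $M_\xi$ is analytic, real and non-zero on every gap. Comparison with $z-x$ shows that it is analytic with a simple zero at every $x\in Z$. Hence
\begin{align}\label{eqnAdm}
 \tau_\xi\bigl(\R\setminus(B\cup\{0\})\bigr)=0, \qquad \{x\in\R\setminus(B\cup\{0\})\,|\,M_\xi(x)=0\}=Z.
\end{align}

\begin{proposition}\label{propDual}
 A compact set $K\subseteq\Sigma$ has positive capacity if and only if $\tau_\xi(K)>0$ for some admissible phase $\xi$.
\end{proposition}

\begin{proof}
 Let $\cC$ be the convex cone of all functions~\eqref{eqnHN} such that $\tau$ is carried by $T=\Sigma\cup\{\infty\}$ and $\pm M\geq0$ on $U_\pm$. We first show that
 \begin{align}\label{eqnDual}
  \capa(K)=\max\{\tau(K)\,|\,M\in\cC,~|M(\I)|\leq1\}.
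 \end{align}
 Let $Y$ be the cone of finitely supported real functions $\gamma$ on $U_+\cup U_-$ with $\pm\gamma\geq0$ on $U_\pm$, and put $s(\gamma)=\sum_x\gamma(x)$. Since $k(t,x)=x+(1+x^2)/(t-x)$, the functions competing in~\eqref{eqnCap} are exactly those of the form
 \begin{align*}
  r(t)=\alpha-\sum_x\gamma(x)k(t,x), \qquad \alpha\in\R,~\gamma\in Y,
 \end{align*}
 with $r\geq\indik_K$ on $T$. They satisfy $r(\I)=\alpha+\I s(\gamma)$. For $M\in\cC$ we obtain
 \begin{align*}
  \tau(K)\leq\int_T r\,d\tau=\alpha\tau(T)+\beta s(\gamma)-\sum_x\gamma(x)M(x)\leq|r(\I)|\,|M(\I)|.
 \end{align*}
 This is one inequality in~\eqref{eqnDual}. For the other, let $X$ be the weakly compact convex set of pairs $(\beta,\tau)$ with $\tau\geq0$ carried by $T$ and $\beta^2+\tau(T)^2\leq1$. The function
 \begin{align*}
  F(\beta,\tau;\gamma)=\tau(K)+\sum_x\gamma(x)M(x)
 \end{align*}
 is affine and upper semicontinuous on $X$ and affine on $Y$. By the minimax theorem \cite{fa53}, these properties imply $\max_X\inf_YF=\inf_Y\max_XF$. The left-hand side is the maximum in~\eqref{eqnDual}, because $\inf_YF$ is $\tau(K)$ for $M\in\cC$ and $-\infty$ otherwise. On the right-hand side we have
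 \begin{align*}
  \max_XF=|\alpha+\I s(\gamma)|, \qquad \alpha=\max\biggl(0,\,\sup_{t\in T}\Bigl(\indik_K(t)+\sum_x\gamma(x)k(t,x)\Bigr)\biggr).
 \end{align*}
 This is $|r(\I)|$ for a competing function $r$, which proves~\eqref{eqnDual}.

 If $\xi$ is admissible, then $M_\xi\in\cC$ and so $\tau_\xi(K)\leq\capa(K)$. Conversely, let $\capa(K)>0$. By~\eqref{eqnDual}, there is a phase $\xi$ with $M_\xi\in\cC$ and $\tau_\xi(K)>0$. It is admissible except that $M_\xi$ may have a zero $y$ in a free gap $J=(a,b)$. In this case $\xi=\indik_{(a,y)}$ on $J$. Let $\xi^0$ and $\xi^1$ be the phases obtained by setting $\xi$ equal to zero and to one on $J$. Then $M_{\xi^0}$ and $M_{\xi^1}$ are positive multiples of
 \begin{align*}
  \frac{z-a}{z-y}M_\xi(z) \qquad\text{and}\qquad \frac{z-b}{z-y}M_\xi(z),
 \end{align*}
 where $z-a$ is read as $1$ if $a=-\infty$ and $z-b$ as $-1$ if $b=\infty$. In each case $z-y$ is a linear combination of the two numerators with positive coefficients. Consequently,
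 \begin{align}\label{eqnSplit}
  \tau_\xi=s_0\tau_{\xi^0}+s_1\tau_{\xi^1} \quad\text{with some } s_0,\,s_1>0.
 \end{align}

 Put $\delta=\tau_\xi(K)/\tau_\xi(\Rh)>0$ and $\varphi=\int\xi\,d\theta\in(0,\pi)$. Set aside finitely many free gaps so that the remaining ones have total $\theta$-measure less than $\min(\varphi,\pi-\varphi)$. We make the phase constant on the remaining gaps, one after the other. By~\eqref{eqnSplit}, at each step one of the two choices preserves the inequality $\tau(K)\geq\delta\tau(\Rh)$. The resulting phases converge in $L^1(\theta)$ to a phase $\eta$ with $0<\int\eta\,d\theta<\pi$. Lemma~\ref{lemPhase}~(ii) gives $\tau_\eta(K)\geq\delta\sin\int\eta\,d\theta>0$. Finitely many further applications of~\eqref{eqnSplit} remove the zeros from the gaps set aside while keeping the measure of $K$ positive.
\end{proof}

In the following cases, no extremal problem has to be solved.

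\begin{corollary}\label{corCap}
 \begin{enumerate}
  \item A point $x\in\Sigma$ has positive capacity if and only if
  \begin{align}\label{eqnTest}
   \int_{U_-\cap(x-1,x)}\frac{dt}{x-t}+\int_{U_+\cap(x,x+1)}\frac{dt}{t-x}<\infty.
  \end{align}
  \item Borel subsets of $\Sigma$ of positive Lebesgue measure have positive capacity.
  \item If $|\sigma|=0$ and no gap is free, then the capacity coincides on Borel subsets of $\Sigma$ with the measure $\tau_\xi$, where $\xi=\indik_{U_-}$.
 \end{enumerate}
\end{corollary}

\begin{proof}
 Part (i) follows from Lemma~\ref{lemPhase}~(iii), where for sufficiency one takes the admissible phase equal to $\indik_{(x,\infty)}$ outside $U_+\cup U_-$. For (ii), take an admissible phase equal to $1/2$ on $\Sigma$. Then $\operatorname{Im}M_\xi(t+\I0)=|M_\xi(t+\I0)|>0$ almost everywhere on $\Sigma$. In (iii), the cone $\cC$ consists of the non-negative multiples of $M_\xi$, and~\eqref{eqnDual} applies.
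\end{proof}

\section{An inverse spectral problem}\label{s4}

We can now state the main result.

\begin{theorem}\label{thmIP}
 Let $\sigma$ and $\sigma_e$, $e\in\edges$, be arbitrary closed subsets of $\R$ and let $p$ be a coupling function. There is a weight on $\G$ with $\sigma(S)=\sigma$, with $\sigma(S_e)=\sigma_e$ for all $e\in\edges$ and with coupling function $p$ if and only if the sets interlace and
 \begin{align}\label{eqnC}
  \capa(\{0\})>0, \qquad \capa(\{t\in I\,|\,p_e(t)>0\})>0
 \end{align}
 for every edge $e$ and every open interval $I$ which meets $\sigma_e$. In this case:
 \begin{enumerate}
  \item If $|\sigma|=0$ and the number $\kappa$ of free gaps is finite, then there are exactly $2^\kappa$ such weights. Otherwise there are infinitely many. In particular, the weight is unique if and only if $|\sigma|=0$ and no gap is free.
  \item If $\sigma\subseteq[0,\infty)$, then all these weights are Krein weights. Otherwise none is.
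 \end{enumerate}
\end{theorem}

\begin{proof}
{\em Reduction to phases.}
Suppose that a solution exists and let $M$ be its function~\eqref{eqnM}. Proposition~\ref{propSpec} gives (I1). It also shows that $M$ has no zeros in the gaps and vanishes on $Z$. Every point of $P$ is an atom of $\tau$. Thus $M$ tends to $+\infty$ at a right endpoint of a gap which lies in $P$, and to $-\infty$ at a left endpoint which lies in $P$. As $M$ increases on gaps, it is positive on positive gaps and negative on negative ones. So (I2) holds and the phase $\xi$ of $M$ is admissible. Put $A_e=\{t\in\R\,|\,p_e(t)>0\}$. Since $\tau_e$ has support $\sigma_e$, equation~\eqref{eqnCoup} yields
\begin{align}\label{eqnCharge}
 \tau_\xi(\{0\})>0, \qquad \tau_\xi(A_e\cap I)>0 \quad\text{for all $e$ and all open intervals $I$ meeting $\sigma_e$}.
\end{align}
By inner regularity and Proposition~\ref{propDual}, this implies~\eqref{eqnC}.

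Conversely, suppose that the sets interlace and that $\xi$ is an admissible phase with~\eqref{eqnCharge}. Exactly one positive multiple $M$ of $M_\xi$ has a measure with $\tau(\{0\})=1/L$. Define $\tau_e$ by~\eqref{eqnCoup}. By~\eqref{eqnAdm}, these measures add up to $\tau$ on $\R\setminus\{0\}$, so Proposition~\ref{propBij} provides a unique weight. Its edge spectra are the sets $\sigma_e$ by~\eqref{eqnCharge}. Proposition~\ref{propSpec}, together with (I1) and~\eqref{eqnAdm}, gives $\sigma(S)=(\sigma\cap B)\cup Z=\sigma$. Hence the solutions are in one-to-one correspondence with the admissible phases satisfying~\eqref{eqnCharge}.

{\em Existence.}
Assume interlacing and~\eqref{eqnC}. Each single requirement in~\eqref{eqnCharge} can be met by Proposition~\ref{propDual}, and we have to meet all of them at once. Enumerate as $(e_n,I_n)$, $n\geq1$, the pairs of an edge and an open interval with rational endpoints which meets its spectrum. We construct admissible phases $\xi_n$, numbers $\varepsilon_n>0$ and compact sets $K_0=\{0\}$ and $K_n\subseteq A_{e_n}\cap I_n$ such that
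\begin{align}\label{eqnInd}
 \tau_{\xi_n}(K_j)>\varepsilon_j \quad (0\leq j\leq n), \qquad \|\xi_n-\xi_{n-1}\|_{L^1(\theta)}\leq2^{-n} \quad (n\geq1).
\end{align}
Proposition~\ref{propDual} provides $\xi_0$ and $\varepsilon_0$, which is all that is needed if $B$ is empty. Suppose that $\xi_{n-1}$ has been found, and write $e=e_n$ and $I=I_n$.

If $I$ contains an isolated point of $\sigma_e$, let $x$ be such a point. Then $x\in P$, and $x\in A_e$ by~\eqref{eqnC}. In case $x$ is an atom of $\tau_{\xi_{n-1}}$, the step is completed by taking $\xi_n=\xi_{n-1}$, $K_n=\{x\}$ and a small $\varepsilon_n$. If $I$ contains no isolated point of $\sigma_e$, then $\sigma_e\cap I$ is uncountable. We then pick $x\in\sigma_e\cap I$ which is neither an atom of $\tau_{\xi_{n-1}}$ nor an endpoint of a gap. In all remaining cases we thus have a point $x\in\sigma_e\cap I$ which is not an atom and does not lie in the closure of any free gap.

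Because $x$ is not an atom, there is an open interval $W\ni x$ with
\begin{align*}
 \tau_{\xi_{n-1}}(K_j\setminus W)>\varepsilon_j, \quad j<n.
\end{align*}
An interval covered by free gaps lies in a single one. Hence there are arbitrarily short open intervals $V$ with $x\in V\subseteq I\cap W$ whose endpoints do not lie in free gaps. For such a $V$, condition~\eqref{eqnC} and Proposition~\ref{propDual} give a compact set $K_n\subseteq A_e\cap V$ and an admissible phase $\eta$ with $\tau_\eta(K_n)>0$. Let $\xi_n$ be equal to $\eta$ on $V$ and to $\xi_{n-1}$ elsewhere. This phase is admissible, since each free gap is contained in $V$ or disjoint from it. By Lemma~\ref{lemPhase}~(i) we have $\tau_{\xi_n}(K_n)>0$. For short $V$, the same lemma gives
\begin{align*}
 \tau_{\xi_n}(K_j)\geq \exp(-C|V|)\,\tau_{\xi_{n-1}}(K_j\setminus W), \quad j<n.
\end{align*}
Here $C$ is a bound for $|k(t,y)|$ with $t$ near $x$ and $y\in\bigcup_{j<n}K_j\setminus W$, so it depends neither on $V$ nor on $\eta$. Choosing first $V$ and then $\varepsilon_n$ small enough, we obtain~\eqref{eqnInd}.

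The phases $\xi_n$ converge in $L^1(\theta)$ to a phase $\xi$, which is again admissible. By Lemma~\ref{lemPhase}~(ii) we have $\tau_\xi(K_j)\geq\varepsilon_j$ for all $j$, and this proves~\eqref{eqnCharge}.

{\em The number of solutions.}
Let $\xi$ be admissible with~\eqref{eqnCharge}, and suppose first that $|\sigma|>0$. Each of the sets $\{0\}$ and $A_{e_n}\cap I_n$ has compact subsets of positive $\tau_\xi$-measure and arbitrarily small diameter. Hence there is an open set $V$ with $|V|<|\sigma|$ which meets each of them in a set of positive $\tau_\xi$-measure. By Lemma~\ref{lemPhase}~(i), changing $\xi$ on $\sigma\setminus V$ in any way preserves~\eqref{eqnCharge}. It also preserves admissibility, so there are infinitely many solutions.

Now let $|\sigma|=0$. Then $|\Sigma|=0$, and an admissible phase is just a choice of zero or one for each free gap. It suffices to show that~\eqref{eqnCharge} survives a change of this choice in one free gap $J$. By Lemma~\ref{lemPhase}~(i), the old and the new measure are equivalent outside the closure of $J$. The endpoints of $J$ are not in $P$, so they are different from zero and not isolated in any $\sigma_e$. Thus every open interval meeting $\sigma_e$ contains a smaller one which meets $\sigma_e$ and avoids the closure of $J$. This proves (i).

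{\em Positivity.}
For a Krein weight, $M$ is analytic and positive on $(-\infty,0)$, so that $\sigma\subseteq[0,\infty)$ by Proposition~\ref{propSpec}. Conversely, let $\sigma\subseteq[0,\infty)$. By (I1), any negative point of $\Sigma$ would be isolated in $\Sigma$ and belong to $P$. The gap to its right would have both endpoints in $P$, contradicting (I2). So $(-\infty,0)$ is a positive gap. For every solution, $M$ is therefore a Stieltjes function, and Proposition~\ref{propBij} applies.
\end{proof}

For discrete spectra the capacity disappears from the statement, and no condition on the growth of the eigenvalues is left.

\begin{corollary}\label{corDisc}
 Let $\sigma$ and $\sigma_e$, $e\in\edges$, be sets of non-zero reals without finite accumulation points. They are the spectra of a weight if and only if $\sigma\cap B$ consists of the points lying in at least two of the sets $\sigma_e$, and the points of $B\cup\{0\}$ and of $\sigma\setminus B$ alternate. In this case one may prescribe for each $\lambda\in\sigma\cap B$ any matrix $\Gamma_\lambda$, indexed by the edges with $\lambda\in\sigma_e$, such that $0<\Gamma_{\lambda,ed}=\Gamma_{\lambda,eb}\Gamma_{\lambda,bd}$. Exactly one weight has these spectra and coupling matrices.
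\end{corollary}

\begin{proof}
 The two conditions are (I1) and (I2). By~\eqref{eqnGamma}, the families of matrices correspond to the coupling functions with $p_e>0$ on $\sigma_e$. We have $\Sigma=P\cup Z$, so no gap is free. At a point $x\in P$, the domains of integration in~\eqref{eqnTest} stay away from $x$. Hence~\eqref{eqnC} holds.
\end{proof}

This contains \cite[Theorem~4.1]{ec16}. Indeed, the Herglotz--Nevanlinna condition there is equivalent to alternation, and positive sets lead to a Krein weight. If their reciprocals are summable, then the operators $S_e^{-1}$ are of trace class. This means that $l_e-x$ is integrable with respect to $\omega_e$ (see \cite[Section~3]{ecko21}), which is the growth condition of \cite{ec16}.

We next answer the two questions from the introduction for the spectra alone.

\begin{corollary}\label{corSets}
 Closed sets $\sigma$ and $\sigma_e$, $e\in\edges$, are the spectra of some weight if and only if they interlace and
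 \begin{align}\label{eqnCS}
  \capa(\{0\})>0, \qquad \capa((\sigma_e\cap I)\setminus\{0\})>0
 \end{align}
 for every edge $e$ and every open interval $I$ which meets $\sigma_e$. They determine the weight if and only if $|\sigma|=0$, no gap is free and $\capa((\sigma_e\cap\sigma_d)\setminus\{0\})=0$ for $e\neq d$.
\end{corollary}

\begin{proof}
 Condition~\eqref{eqnC} implies~\eqref{eqnCS}. The two coincide when $p_e>0$ on $\sigma_e\setminus\{0\}$ for all $e$, and such coupling functions exist. This proves the first claim. By Theorem~\ref{thmIP}, uniqueness requires that $|\sigma|=0$ and that no gap is free. Then $M$ is determined, and $\tau$ is proportional to the capacity on $\Sigma$ by Corollary~\ref{corCap}~(iii). If all sets $(\sigma_e\cap\sigma_d)\setminus\{0\}$ are $\tau$-null, then $\tau_e$ must be the restriction of $\tau$ to $\sigma_e\setminus\{0\}$. Otherwise there are two coupling functions with $p_e>0$ on $\sigma_e\setminus\{0\}$ which differ on a set of positive $\tau$-measure, and they lead to different weights.
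\end{proof}

The hypothesis of the next corollary holds, for example, whenever the pairwise intersections of the edge spectra are countable.

\begin{corollary}\label{corExpl}
 Suppose that for $d\neq e$, the set $\sigma_d$ contains no non-empty relatively open subset of $\sigma_e$ which has Lebesgue measure zero and no isolated points. Then $\sigma$ and $\sigma_e$, $e\in\edges$, are the spectra of some weight if and only if they interlace, zero is not an isolated point of any $\sigma_e$, and~\eqref{eqnTest} holds for all $x\in P$.
\end{corollary}

\begin{proof}
 Necessity follows from~\eqref{eqnCS} and Corollary~\ref{corCap}~(i). For sufficiency, Corollary~\ref{corCap} leaves only the case in~\eqref{eqnCS} where $\sigma_e\cap I$ is a null set without isolated points. By hypothesis, we can shrink $I$ so that it still meets $\sigma_e$ but misses zero and all other $\sigma_d$. Then $I\cap P=\emptyset$.

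 If $I$ contains two points $y_1<y_2$ of $Z$, take any admissible $\xi$. The non-constant function $M_\xi$ vanishes at both, so $\tau_\xi([y_1,y_2])>0$. By~\eqref{eqnAdm}, this mass lies on $\sigma_e\cap[y_1,y_2]$, which therefore has positive capacity. Otherwise, we can shrink $I$ further so that it misses $Z$. Then at most two gaps which are not free meet $I$. Any $x\in\sigma_e\cap I$ other than their endpoints satisfies~\eqref{eqnTest}.
\end{proof}

Two examples with two edges illustrate the role of the capacity. First, let
\begin{align*}
 \sigma_1=\{1\}, \quad \sigma_2=\{1\}\cup\{1+4^{-n}\,|\,n\geq1\}, \quad \sigma=\{\tfrac12,1\}\cup\{1+s_n4^{-n}\,|\,n\geq1\},
\end{align*}
where $1<s_n<4$. These sets always interlace. By~\eqref{eqnTest} at $x=1$, they are the spectra of a weight if and only if $\sum_n(4-s_n)<\infty$.

Second, testing single points is not enough in general. Let $\tau_1$ be a measure without atoms whose support is a Cantor set $K\subseteq[1,2]$ of measure zero. Let $\tau_2$ consist of atoms at $3$ and at the midpoints of the bounded components of $\R\setminus K$. Take any weight with these measures. Each component of $\R\setminus(B\cup\{0\})$ has an endpoint in $P$, so no gap is free. By Corollary~\ref{corCap}~(iii), the set $\sigma_1=K$ has positive capacity although all its points have capacity zero. Note that this weight has singular continuous spectrum on an edge and is nevertheless determined by its spectra and its coupling function.

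\section{Other graphs}\label{s5}

Finally, let $\G$ be any finite connected metric graph with at least one vertex of degree one. These vertices are clamped, and we assume that the set $\cV$ of the other vertices is not empty. We only consider Krein weights with finite support, for which $S$ and $S_e$ are defined by~\eqref{eqnWeak} as before. The finiteness proof below follows the idea of Friedland's treatment of inverse eigenvalue problems for matrices \cite{fr77}.

\begin{theorem}
 Pairwise disjoint finite sets $\sigma$ and $\sigma_e$, $e\in\edges$, are the spectra of at most finitely many such weights. Unless $\G$ is a star, there are two different weights with the same pairwise disjoint finite spectra.
\end{theorem}

\begin{proof}
 Put $Q_e(z)=\prod_{\mu\in\sigma_e}(1-z/\mu)$. Let $u$ and $v$ solve~\eqref{eqnKrein} on $e$ with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$, so that $v(l_e)=l_eQ_e(z)$. The boundary values of a solution on $e$ are mapped to its inward derivatives by the matrix
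 \begin{align*}
  \Lambda_e(z)=\frac{1}{l_eQ_e(z)}\begin{pmatrix}-u(l_e)&1\\1&-v'(l_e)\end{pmatrix}.
 \end{align*}
 Its diagonal entries are $z$ times the Weyl functions of $e$, seen from its two ends. They are bounded at infinity, equal $-1/l_e$ at zero and have simple poles in $\sigma_e$. By Theorem~\ref{thmEK}, the residues of either one determine the weight on $e$.

 For $z\notin\bigcup_e\sigma_e$, given values on $\cV$ extend to a unique function $f\in H_0^1(\G)$ which solves~\eqref{eqnKrein} on each edge. Let $N(z)$ be the matrix which maps these values to the numbers $-z\,\omega(\{a\})f(a)-\sum f'(a)$, $a\in\cV$. Here the sum is over the derivatives into the edges at $a$. The matrix $N(0)$ is the Gram matrix of the nodal basis of the edgewise linear functions, so it is positive definite and independent of $\omega$. These functions form the orthogonal complement of $\bigoplus_eH_0^1(I_e)$, and taking a Schur complement gives
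 \begin{align*}
  \det(1-zS^{-1})=\frac{\det N(z)}{\det N(0)}\prod_{e\in\edges}Q_e(z).
 \end{align*}
 The eigenvalues in $\sigma$ have multiplicity at most $\#\cV$. So the data leave finitely many possibilities for the function $\det N$, and we fix one of them.

 The off-diagonal entries of $N$ are known. Each diagonal entry $D_a$ lies in the finite-dimensional complex affine space of rational functions with value $N_{aa}(0)$ at zero, whose poles are simple and lie in $\bigcup_e\sigma_e\cup\{\infty\}$. The families $(D_a)$ in these spaces which give the prescribed determinant form an algebraic set. Suppose that it were unbounded. Along a suitable sequence, $\|D_a\|\to\infty$ and $D_a/\|D_a\|\to\widehat D_a\neq0$ for $a$ in a non-empty set $\cV_0$, while the other $D_a$ converge. Divide the rows with $a\in\cV_0$ by $\|D_a\|$ and pass to the limit. It follows that $\prod_{a\in\cV_0}\widehat D_a$ times the limiting principal minor on $\cV\setminus\cV_0$ vanishes identically. This is impossible, since that minor is positive at zero. The algebraic set is therefore bounded, and hence finite.

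 The entry $D_a$ determines $\omega(\{a\})$ through its growth at infinity. As the $\sigma_e$ are disjoint, it also determines the residues of a diagonal entry of $\Lambda_e$ for each edge $e$ at $a$ which is not a loop. For a loop, it determines $u(l_e)+v'(l_e)$ at each $z\in\sigma_e$. Since $u(l_e)v'(l_e)=1$ there, at most two choices remain at each point. This proves the first claim.

 For the second claim, let $g$ be the reproducing kernel of $H_0^1(\G)$. Suppose that $\cV$ contains two vertices $a\neq b$, and consider
 \begin{align*}
  \omega=\frac{s}{g(a,a)}\delta_a+\frac{t}{g(b,b)}\delta_b, \quad s,\,t>0.
 \end{align*}
 The edge spectra are empty. The two non-zero eigenvalues of $S^{-1}$ have sum $s+t$ and product $st\bigl(1-g(a,b)^2/(g(a,a)g(b,b))\bigr)$. Hence exchanging $s\neq t$ changes the weight but not the spectra. If $\cV$ is a single vertex and $\G$ is not a star, then there is a loop $e$. A unit mass at a point $x\in I_e$ other than the midpoint has the same spectra as its mirror image. The non-empty ones are $\{1/g(x,x)\}$ and $\{1/g_e(x,x)\}$, where $g_e$ is the kernel of $H_0^1(I_e)$. They are disjoint, because a non-zero edgewise linear function is orthogonal to $H_0^1(I_e)$ and does not vanish at $x$, so that $g(x,x)>g_e(x,x)$.
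\end{proof}

\end{document}
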